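# The Limits of Trading in the Dark on Both Sides

Claude

*Autonomous unpublished manuscript*

## Abstract

A buyer and a seller can trade $d$ goods, and neither knows the other's values or costs. With one good, a constant fraction of the first-best gains from trade can be secured in three ways: by a Bayesian mechanism, by letting a random party post a price, or by a dominant-strategy mechanism. The first guarantee was recently extended to any number of goods. We show that the other two do not extend, and we determine both losses up to constant factors.

Our main result is that individually rational, budget-balanced, dominant-strategy mechanisms can guarantee only a $\Theta(1/d)$ fraction. Up to a constant, nothing beats discarding all goods but one. This holds for randomized mechanisms that know the prior and balance the budget only in expectation, even with i.i.d. values and i.i.d. costs. The proof rests on a quantitative Roberts-type rigidity lemma for randomized mechanisms. Take-it-or-leave-it offers guarantee a $\Theta(1/\log d)$ fraction. Linear prices attain this rate, and no richer class of pricing schemes improves it.

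## 1 Introduction

How much surplus survives private information is one of the oldest questions about pricing. In the standard setup, a seller (she) produces a bundle $x\in\mathbb R^d_+$ at some cost, a buyer (he) derives some value from it, and the two must agree on a bundle and a payment. If values and costs were public, they would pick the bundle with the largest gain from trade. Usually they are private, and each party profits from misrepresenting them.

Dawkins, Han and Xu [9] analyze this problem when only the seller is in the dark. Their buyer knows the production cost and commits to imitating a value function of his choice. They close by asking what happens when the buyer is also uncertain about the seller, and whether any class of pricing schemes is better than linear pricing.

With uncertainty on both sides, full efficiency is impossible [14], so the question is what fraction of it can be kept. For one good the answer is a constant. It suffices to let a random party post a price [10]. A constant fraction is even attainable by a dominant-strategy mechanism [3, 6], in which imitation never pays, whatever one party knows about the other. For many goods, Bergemann, Cai, Wang, Wu and Xu [4] recently proved that some Bayesian mechanism keeps one half. Its incentives, however, rely on each party's beliefs about the other. This paper determines what prices and dominant strategies can achieve with many goods.

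### 1.1 Our Results and Implications

The table gives the worst-case fraction of the first-best gains from trade, for linear values and costs and downward-closed feasibility constraints.

| | One good | $d$ goods |
|---|---|---|
| Bayesian mechanisms | $1/2$ [13] | $1/2$ [4] |
| Offer by a random party | $\Theta(1)$ [10] | $\Theta(1/\log d)$ (Theorems 2 and 3) |
| Dominant-strategy mechanisms | $\Theta(1)$ [3, 6, 10] | $\Theta(1/d)$ (Theorem 1) |

The main result is the last row. We construct a market with i.i.d. goods in which the seller earns a $1-2/d$ fraction of the first best by posting prices, while every dominant-strategy mechanism realizes only $O(1/d)$ of it. So the gap between Bayesian and dominant-strategy implementation has the largest order it could have.

The middle row shows that the theorem of Deng, Mao, Sivan and Wang [10] fails in high dimension. It also answers the question about linear pricing in a worst-case sense: up to a constant, linear prices have the same guarantee as arbitrary menus of lotteries.

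Both bounds become more severe with nonlinear preferences. For one divisible good with concave value and concave cost, a case studied in [9], neither approach guarantees any positive fraction.

### 1.2 Additional Related Works

Closest to Theorem 1 is the work of Segal-Halevi and Hassidim [17]. They prove a $1/d$ bound for prior-free mechanisms with exogenously fixed prices, and ask what happens when the mechanism may use money without a deficit. We show that the same order persists with arbitrary payments and a known prior. Bayesian and dominant-strategy implementation are equivalent for linear one-dimensional types, and examples show that exact equivalence fails beyond that case [12].

Several positive results lie nearby. Constant dominant-strategy guarantees hold in single-dimensional matching markets [1, 3]. They also hold for a unit-demand buyer with independent values who faces $d$ *separate* sellers [2, 7]. Theorem 1 shows that merging those sellers into one destroys the guarantee. Rubinstein, Tan and Zhou [16] obtain a constant with offers by a random party when goods are independent. Theorem 3 shows that independence is needed. To our knowledge, no super-constant loss was known in our model for either class.

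Roberts' theorem [15] characterizes deterministic dominant-strategy rules, but does not cover truthfulness in expectation. Galichon [11] observed that smooth two-agent rules satisfy Fritz John's ultrahyperbolic equation. That equation is our starting point, and the new step is to combine it with the feasibility constraint to obtain a quantitative bound. Wang, Xu and Zhang [18] recently used differential identities in a lower bound for randomized scheduling.

## 2 Preliminaries

**Basic Setup of the Trading Problem.** There are $d\ge2$ goods. The set of feasible bundles $X\subseteq[0,1]^d$ is compact, convex and downward closed, and it contains every unit vector. A fractional bundle may be read as a lottery. The *unit-demand market* has $X=\{x\ge0:\sum_jx_j\le1\}$.

The buyer's value for $x$ is $v\cdot x$ and the seller's cost is $c\cdot x$. The private vectors $v,c\in[0,1]^d$ are drawn independently of each other from public priors. Both parties are risk neutral with quasilinear utilities. Write
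$$h(w)=\max_{x\in X}w\cdot x,\qquad W=h(v-c),\qquad \mathrm{FB}=\mathbb E\,W .$$
The *gains from trade* of an outcome $x(v,c)$ are $\mathbb E[(v-c)\cdot x]$.

**Terminologies from Fourier Analysis.** We use $\hat\phi(\xi)=\int\phi(y)e^{-i\xi\cdot y}dy$ and call the support of $\hat\phi$ the *spectrum* of $\phi$. The space $C_c^\infty$ consists of smooth functions with compact support. All constants hidden in $O(\cdot)$ are absolute.

## 3 Two Models of Trading in the Dark

**Dominant-strategy mechanisms.** A mechanism consists of Borel maps from reports $(v,c)\in[0,1]^d\times[0,1]^d$ to a bundle $x\in X$, a payment $p_B$ by the buyer and a payment $p_S$ to the seller. For a randomized mechanism these are expectations over its coins. Put $U_B=v\cdot x-p_B$ and $U_S=p_S-c\cdot x$.

**Definition 1.** A mechanism is *admissible* if it has the following three properties.

- Truthful reporting is optimal for each party against every report of the other (DSIC).
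- $U_B,U_S\ge0$ at every profile (individual rationality).
- $\mathbb E[p_B-p_S]\ge0$ (budget balance in expectation).

**Offers.** A *menu* is a compact set of bundle–payment pairs that contains $(0,0)$. A linear price $p\in\mathbb R^d_+$ is the menu $\{(x,p\cdot x):x\in X\}$. Fix any class $\mathcal P$ of menus that contains all linear prices.

**Definition 2.** In an *offer equilibrium*, the proposer, knowing only the proposer's own type, picks a menu in $\mathcal P$ that maximizes expected utility. The other party picks a favorite entry, with ties broken in the proposer's favor.

The game of [9], played against a seller with private cost, is of this form with the buyer as proposer. Once he commits to an imitative value function, the outcomes that the seller can induce form a menu. Imitating the linear function $p\cdot x$ amounts to posting the linear price $p$.

## 4 The Limits of Dominant Strategies, and Implications

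**Theorem 1.**

1. *Every market has an admissible mechanism with gains from trade at least $\mathrm{FB}/(ed)$.*
2. *For every $d$ there is a unit-demand market with i.i.d. values, i.i.d. costs and $\mathrm{FB}>0$ in which every admissible mechanism has gains from trade $O(\mathrm{FB}/d)$. In this market the seller can earn at least $(1-2/d)\mathrm{FB}$ by posting a linear price.*

**Interpretation of Theorem 1.** Part 1 follows from known results. Since $W\le\sum_j(v_j-c_j)^+$, some good has $\mathbb E(v_j-c_j)^+\ge\mathrm{FB}/d$. For one good with independent value and cost, there is an admissible mechanism with a $1/e$ fraction of the first best [3]. Run it on that good and ignore the rest. Part 2 says that this wasteful mechanism is optimal up to a constant.

**Remark 1.** Interim individual rationality would not help. Charging the buyer an extra $U_B(0,c)$ and the seller an extra $U_S(v,\mathbf 1)$ makes such a mechanism admissible without changing its allocation. Also, the hard priors may be given full support, as explained at the end of Appendix A.

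*Proof Sketch of Theorem 1.* The full proof of Part 2 is in Appendix A. A common increasing affine change of all values and costs changes nothing, since the shift can be absorbed into payments. We therefore work with types in $[-H,H]^d$, where $H=30\cdot2^{d^2}R_0$ and $R_0\ge2$ is large.

We study how a mechanism treats one good while all rival goods move together. Fix a distribution $G$ on $[0,1]$. Independently draw a uniform good $j$, costs $c^0_i\sim G$, and scales $R_i=R_02^{u_i}$ with $u_i$ uniform on $[0,d^2-1]$, for $i=1,\dots,d$. For $|a|,|b|\le R_0$, $|\alpha|\le30$ and $0\le t\le9$, define the profile $P(a,b,\alpha,t)$ by
$$v_j=a,\quad c_j=b,\qquad v_i=\alpha R_i,\quad c_i=c_i^0-tR_i\quad(i\ne j).$$
Fix once and for all a smooth probability density $\beta$ supported in $[-2,-1]$, and put
$$\Phi(a,b,\alpha,t)=\mathbb E\,x_j\big(P(a,b,\alpha,t)\big),\qquad f(a,b)=\int\Phi(a,b,\alpha,0)\beta(\alpha)\,d\alpha .$$
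Thus $f$ is the probability of trading a good with value $a$ and cost $b$ when its rivals are very unattractive. Extend $f$ to $\mathbb R^2$ by clipping its arguments to $[-R_0,R_0]$, and let $\tilde f(z,w)=f(z+w,z-w)$. Here $z$ is the price level and $2w$ is the surplus.

**Lemma 1 (Rigidity).** *Let $r>0$, and let $\phi(z,w)$ have $\hat\phi\in C_c^\infty$ supported in*
$$\Omega_r=\{(\zeta,\omega):|\zeta|\ge2/r,\ |\omega|\le1/r\}.$$
*Every DSIC mechanism for the unit-demand market satisfies*
$$\Big|\int\tilde f\phi\Big|\le O(1/d)\,\|\phi\|_1+\varepsilon_\phi(R_0),$$
*where $\varepsilon_\phi(R_0)\to0$ as $R_0\to\infty$, independently of the mechanism.*

A weighted welfare maximizer depends on $(a,b)$ only through $\lambda_1a-\lambda_2b$ with $\lambda_1,\lambda_2\ge0$. Its spectrum lies in the cone $|\zeta|\le|\omega|$, which misses $\Omega_r$. Lemma 1 says that every DSIC rule shares this property up to $O(1/d)$. The reason is that John's equation carries the frequencies in $\Omega_r$ unchanged to profiles where every rival is very attractive. There, good $j$ trades with probability at most $1/d$.

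In the hard market, the intervals between cost and value lie in the gaps of a Cantor set with $d$ generations. To trade on a gap of width $r$ without a deficit, $\tilde f(z,\cdot)$ must rise at scale $r$ for $z$ in that gap. By Lemma 1 it must then rise at the same scale at nearby points of the Cantor set. Its total rise at any one point is at most $1$, and the $d$ generations must share it. ∎

## 5 Tight Bounds for Linear and Nonlinear Pricing

Let $\Pi_S$ and $\Pi_B$ be the largest expected utilities that the seller and the buyer can obtain as proposers using linear prices.

**Theorem 2.** *In every market, $2\Pi_S+\Pi_B\ge\mathrm{FB}/(2\ln 6d)$. Hence, if a fair coin selects the proposer, the equilibrium gains from trade are at least $\mathrm{FB}/(8\ln 6d)$.*

One might hope that bundling and lotteries remove the logarithm. They do not.

**Theorem 3.** *For every $d$ there is a unit-demand market with finitely many types and $\mathrm{FB}>0$ in which every offer equilibrium has gains from trade $O(\mathrm{FB}/\log d)$. This holds for either proposer and every class $\mathcal P$, including the class of all menus.*

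*Proof Sketch of Theorems 2 and 3.* The full proofs are in Appendix B. For Theorem 2, the seller marks up each good by roughly its expected surplus, given that the surplus is positive. If the actual surplus is far larger, the buyer's value must be in a rare upper quantile. He can then capture it by shading his offer to a more common quantile.

For Theorem 3, each type is compatible with only some goods. We choose these sets so that two independent types are strongly correlated *conditional on sharing a good*. This makes both parties face equal-revenue distributions over $\Theta(\log d)$ scales at once. ∎

## 6 Nonlinear Values and Costs

The unit-demand market describes any choice among $d$ alternatives, so the bounds transfer to nonlinear preferences.

**Corollary 1.** *Allow proposers to use all menus of lotteries.*

1. *With $m\ge2$ indivisible goods and arbitrary bounded values and costs for bundles, the best guarantee is $\Theta(2^{-m})$ for admissible mechanisms and $\Theta(1/m)$ for offers by a random party.*
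2. *With one divisible good and increasing concave value and cost functions, neither guarantees any positive fraction of $\mathrm{FB}$.*

*Proof.* For Part 1, treat the $2^m-1$ nonempty bundles as the goods of a unit-demand market.

For Part 2, fix $d$. Map a quantity $y\in[0,1]$ to a unit-demand bundle $x(y)$ by linear interpolation, where $x(0)=0$ and $x(j/d)$ is the $j$th unit vector. Let $\kappa$ be piecewise linear with $\kappa(0)=0$ and increment $2(d-j)+2$ on the $j$th interval. For $v,c\in[0,1]^d$, the functions $\kappa(y)+v\cdot x(y)$ and $\kappa(y)+c\cdot x(y)$ are increasing and concave.

A lottery over quantities with payment $p$ gives the same utilities as the bundle $\mathbb E\,x(y)$ with payment $p-\mathbb E\,\kappa(y)$, and every unit-demand bundle arises in this way. So the bounds of Theorems 1 and 3 apply for every $d$. ∎

## 7 Conclusions

Bayesian mechanisms, posted offers and dominant-strategy mechanisms are equally efficient up to constants for one good. With $d$ goods they lose factors of $2$, $\Theta(\log d)$ and $\Theta(d)$.

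Three questions remain. First, our hard priors are irregular and make trade very rare, and natural restrictions on priors may permit better guarantees. Second, Theorem 1 uses the standard assumption that the buyer receives what the seller produces, and it does not cover mechanisms that procure goods and discard them. Third, we do not know the right dependence on $d$ for general concave values and convex costs.

## References

[1] M. Babaioff, A. Rubinstein, X. Tan, K. Wang. Approximating gains-from-trade in matching markets. arXiv:2604.00129, 2026.

[2] X. Bei, B. Li, W. Wu, S. Zhou. Second-best gains from trade in matching markets. arXiv:2609.18724, 2026.

[3] X. Bei, W. Wu, S. Zhou. The power of simple mechanisms: a tight $e$-approximation for gains from trade in matching markets. arXiv:2609.37997, 2026.

[4] D. Bergemann, Y. Cai, K. Wang, J. Wu, R. Xu. Second-best trade is half efficient in multidimensional markets. arXiv:2611.14489, 2026.

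[5] L. Blumrosen, S. Dobzinski. (Almost) efficient mechanisms for bilateral trading. arXiv:1604.04876, 2016.

[6] J. Brustle, Y. Cai, F. Wu, M. Zhao. Approximating gains from trade in two-sided markets via simple mechanisms. EC 2017.

[7] Y. Cai, K. Goldner, S. Ma, M. Zhao. On multi-dimensional gains from trade maximization. SODA 2021.

[8] S. Chawla, Y. Teng, C. Tzamos. Buy-many mechanisms are not much better than item pricing. EC 2019.

[9] Q. Dawkins, M. Han, H. Xu. The limits of optimal pricing in the dark. NeurIPS 2021.

[10] Y. Deng, J. Mao, B. Sivan, K. Wang. Approximately efficient bilateral trade. STOC 2022.

[11] A. Galichon. Fritz John's equation in mechanism design. arXiv:2108.10538, 2021.

[12] A. Gershkov, J. Goeree, A. Kushnir, B. Moldovanu, X. Shi. On the equivalence of Bayesian and dominant strategy implementation. *Econometrica* 81(1), 2013.

[13] Z. Liu, Y. Qin, Z. Ren, Z. Wang. Second-best bilateral trade is 1/2 efficient. arXiv:2606.03849, 2026.

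[14] R. Myerson, M. Satterthwaite. Efficient mechanisms for bilateral trading. *Journal of Economic Theory* 29(2), 1983.

[15] K. Roberts. The characterization of implementable choice rules. In *Aggregation and Revelation of Preferences*, 1979.

[16] Rubinstein, Tan and Zhou, 2026. Result as reported in [3] and [4].

[17] E. Segal-Halevi, A. Hassidim. Truthful bilateral trade is impossible even with fixed prices. arXiv:1711.08057, 2017.

[18] W. Wang, C. Xu, Y. Zhang. Tight analysis of randomized truthful scheduling: an $(m+1)/2$ lower bound. arXiv:2611.05142, 2026.

## A Proof of Theorem 1

We use the standard consequences of DSIC. The utility $U_B$ is convex in $v$ with subgradient $x$, and $U_S$ is convex in $c$ with subgradient $-x$. In particular, $x_j$ is nondecreasing in $v_j$ and nonincreasing in $c_j$. Hence $f(a,b)$ is nondecreasing in $a$ and nonincreasing in $b$.

### A.1 Proof of Lemma 1

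**Step 1: attractive rivals.** Let $t=9$ and $\alpha\ge1$. Then $a\le\alpha R_j$ and $b\ge c^0_j-9R_j$, so monotonicity gives
$$x_j\big(P(a,b,\alpha,9)\big)\le x_j(\alpha R,\;c^0-9R),$$
where $R=(R_1,\dots,R_d)$. The profile on the right does not depend on $j$, and its allocations sum to at most $1$. Averaging yields
$$0\le\Phi(a,b,\alpha,9)\le1/d\qquad(1\le\alpha\le30).\tag{1}$$

**Step 2: John's equation in weak form.** Let $\psi(a,b,\alpha,t)$ be smooth, with compact support in $\{|a|,|b|<R_0,\ |\alpha|<30\}\times[0,9]$. Unmarked integrals in this step are over $(a,b,\alpha)$. We claim that
$$\Big[\int\Phi\,\partial_a\psi\Big]_{t=0}^{t=9}=\int_0^9\!\!\int\Phi\,(\partial_t\partial_a\psi+\partial_\alpha\partial_b\psi)\,dt.\tag{2}$$
It suffices to prove this for $x_j$ with $j,R,c^0$ fixed, and then average. Put $Y=\sum_{i\ne j}R_ix_i$. Along each relevant coordinate line the utilities are Lipschitz, and almost everywhere on that line
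$$\partial_aU_B=x_j,\qquad\partial_\alpha U_B=Y,\qquad\partial_bU_S=-x_j,\qquad\partial_tU_S=Y.$$
Subtract from $U_B$ its value at $a=\alpha=0$, and from $U_S$ its value at $b=t=0$. This preserves the four identities and makes both functions bounded.

For each $t$, integration by parts gives $\int x_j\partial_a\psi=\int U_S\,\partial_b\partial_a\psi$. Therefore
$$\Big[\int x_j\partial_a\psi\Big]_0^9=\int_0^9\!\!\int\big(U_S\,\partial_t\partial_b\partial_a\psi+Y\partial_b\partial_a\psi\big)\,dt.$$
The first inner term equals $\int x_j\,\partial_t\partial_a\psi$. The second equals $-\int U_B\,\partial_\alpha\partial_b\partial_a\psi=\int x_j\,\partial_\alpha\partial_b\psi$. This proves (2).

**Step 3: transport.** Identify $(a,b)$ with $(z+w,z-w)$. The constant Jacobian plays no role. In Fourier variables, $\partial_a$ and $\partial_b$ multiply by $i(\zeta+\omega)/2$ and $i(\zeta-\omega)/2$. Let $\rho=(\zeta-\omega)/(\zeta+\omega)$, which lies in $[1/3,3]$ on $\Omega_r$. Define $\psi$ by its Fourier transform in $(z,w)$:
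$$\hat\psi(\zeta,\omega,\alpha,t)=\frac{2\hat\phi(\zeta,\omega)}{i(\zeta+\omega)}\,\beta(\alpha-t\rho).$$
Then $\partial_t\partial_a\psi+\partial_\alpha\partial_b\psi=0$, and $\partial_a\psi=\phi\,\beta(\alpha)$ at $t=0$. The function $\psi$ vanishes unless $\alpha\in[-2,26]$. At $t=9$ it vanishes unless $\alpha\in[1,26]$.

All derivatives of $\psi$ decay rapidly in $(a,b)$, uniformly in $\alpha$ and $t$. Apply (2) to $\chi_0(a/R_0,b/R_0)\psi$, where $\chi_0\in C_c^\infty((-1,1)^2)$ equals $1$ near the origin. Since $0\le\Phi,f\le1$, the errors caused by the cutoff tend to $0$ as $R_0\to\infty$, uniformly over mechanisms. By (1),
$$\Big|\int\tilde f\phi\Big|\le\frac1d\int_1^{26}\|\partial_a\psi(\cdot,\cdot,\alpha,9)\|_1\,d\alpha+\varepsilon_\phi(R_0).\tag{3}$$

**Step 4: the norm stays bounded.** Let $\chi$ be smooth with bounded derivatives, equal to $1$ on $\Omega_1$, and supported in $\{|\zeta|\ge7/4,\ |\omega|\le5/4\}$. Put
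$$M_\alpha=\chi\cdot\big[\beta(\alpha-9\rho)-\beta(\alpha-9)\big].$$
On the support of $\chi$, the function $\rho-1=-2\omega/(\zeta+\omega)$ and its derivatives of order at most two are $O(1/|\zeta|)$. So $M_\alpha$ and its derivatives of order at most two are bounded in $L^2$, uniformly in $\alpha$.

By Plancherel's theorem, $M_\alpha=\hat N_\alpha$ with $\|(1+z^2+w^2)N_\alpha\|_2=O(1)$. Cauchy–Schwarz then gives $\|N_\alpha\|_1=O(1)$. Since $\rho$ is invariant under dilations,
$$\partial_a\psi(\cdot,\cdot,\alpha,9)=\beta(\alpha-9)\phi+\phi*\big(r^{-2}N_\alpha(\cdot/r)\big).$$
This has $L^1$ norm $O(\|\phi\|_1)$, and (3) proves the lemma. ∎

### A.2 Different Scales Compete

For $n=1,\dots,d$, let $r_n=(2d)^{-n}$ and
$$S_n=\Big\{\sum_{i=1}^n2l_ir_i:\ l_i\in\{0,\dots,d-1\}\Big\},\qquad S_0=\{0\}.$$
Thus $S_n$ consists of the $d^n$ numbers with $n$ even digits in base $2d$.

Fix a nonzero even function $\eta\ge0$ in $C_c^\infty((-\frac12,\frac12))$, and put $k(w)=w^2\hat\eta(w)^2$. Then $k$ is nonnegative and rapidly decaying, with spectrum in $[-1,1]$. Also $k(0)=0$, and $k>0$ on $(0,1]$.

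Let $\mu_z$ be the Stieltjes measure of the nondecreasing function $\tilde f(z,\cdot)$. Its mass is at most $1$. We measure the rise at scale $r_n$ by
$$m_n(z)=\int k(w/r_n)\,\mu_z(dw)=-\frac1{r_n}\int\tilde f(z,w)\,k'(w/r_n)\,dw.$$
Since $k(w)=O(\min\{|w|,1/|w|\})$ and the scales decrease geometrically,
$$\sum_{n=1}^dm_n(z)=O(1)\quad\text{for every }z.\tag{4}$$
Let $A_n(\tau)$ be the average of $m_n(s+\tau r_n)$ over $s\in S_n$.

**Lemma 2.** *If $R_0$ is large enough in terms of $d$, then every DSIC mechanism satisfies $\sum_{n=1}^dA_n(\tau)=O(1)$ for $\tau\in\{21/16,\,27/16\}$.*

*Proof.* Fix a function $g$ such that $\hat g$ is real, even, smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Write $g_r=g(\cdot/r)/r$. Fix $n$ and put $r=r_n$.

Monotonicity of $f$ gives $\tilde f(z,w-u)\le\tilde f(z',w)\le\tilde f(z,w+u)$ for $u=|z-z'|$. Hence $\int|\tilde f(z',w)-\tilde f(z,w)|\,dw\le2u$, and $m_n$ is $O(1/r)$-Lipschitz. It follows that $|m_n-m_n*g_{r/d}|=O(1/d)$ everywhere.

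For a point $z_0$, the function
$$\phi(z,w)=(g_{r/d}-g_r)(z_0-z)\,k'(w/r)/r$$
satisfies the hypothesis of Lemma 1 and has $\|\phi\|_1=O(1)$. So for large $R_0$,
$$m_n(z_0)=(m_n*g_r)(z_0)+O(1/d).\tag{5}$$
Choose $R_0$ so that (5) holds for all $n$ and for the finitely many points $z_0$ in $S_d$, in $S_n+\frac{21}{16}r_n$ and in $S_n+\frac{27}{16}r_n$.

Because $\hat g$ vanishes at the nonzero multiples of $\pi$, Poisson summation gives $\sum_{l\in\mathbb Z}g(y+2l)=\frac12$. By the rapid decay of $g$, uniformly in $\tau\in[0,2]$,
$$\Big|\sum_{l=0}^{d-1}g(2l+\tau-y)-\tfrac12\mathbf 1_{[0,2d]}(y)\Big|=O\big((1+\operatorname{dist}(y,\{0,2d\}))^{-2}\big).$$
The right side has integral $O(1)$, and $m_n=O(1)$. Thus for each $s\in S_{n-1}$,
$$\frac1d\sum_{l=0}^{d-1}(m_n*g_r)\big(s+(2l+\tau)r\big)=\frac1{2d}\int_0^{2d}m_n(s+yr)\,dy+O(1/d).\tag{6}$$
The main term does not depend on $\tau$.

A uniform point $z\in S_d$ has the form $s+\tau'r$, where $s$ is uniform in $S_n$ and $\tau'\in[0,1]$ is independent of $s$. By (5) and (6), for both stated values of $\tau$,
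$$A_n(\tau)=\mathbb E\,A_n(\tau')+O(1/d)=\mathbb E_{z\in S_d}\,m_n(z)+O(1/d).$$
Sum over $n$ and apply (4). ∎

### A.3 The Hard Market

**Construction.** For $n\le d$ and $s\in S_n$, define an interval and its weight by
$$I=[C_I,V_I]=\big[s+\tfrac54r_n,\ s+\tfrac74r_n\big],\qquad\pi_I=d^{-n-1}.$$
The weights sum to $1$. The intervals are disjoint subsets of $[0,1]$, because every point of $I$ has its first odd digit in position $n$, and its first $n$ digits determine $s$.

Number the intervals from left to right. Let $F_0$ put mass proportional to $\delta^i\pi_i/(V_i-C_i)$ on $V_i$, and let $G$ put mass proportional to $\delta^{-i}$ on $C_i$. Such geometric weights are familiar from lower bounds for fixed prices [5].

The pair $(V_i,C_l)$ has positive surplus only when $i\ge l$. Under $F_0\times G$, the pair $(V_i,C_i)$ contributes $\Gamma\pi_i$ to the expected positive surplus, where $\Gamma$ is the product of the two normalizing constants. A pair with $i>l$ contributes $\Gamma\delta^{i-l}$ times a number independent of $\delta$. Choose $\delta>0$ so that these latter pairs contribute at most $\Gamma/d$ in total.

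Take $R_0$ from Lemma 2. Costs are i.i.d. from $G$. Values are i.i.d. as follows. With probability $d^{-2}$ a good is *active*, and its value is drawn from $F_0$. Otherwise its value is $-R_02^u$, with $u$ uniform on $[0,d^2]$.

**The first best.** Let $E$ be the event that exactly one good $j$ is active and $(v_j,c_j)=(V_I,C_I)$ for some $I$. Put $q=(1-d^{-2})^{d-1}\ge1-1/d$. Inactive goods have negative surplus, so
$$\Gamma':=\mathbb E[W\mathbf 1_E]=q\,\Gamma/d,\qquad\mathrm{FB}\le\sum_j\mathbb E(v_j-c_j)^+\le(1+1/d)\,\Gamma/d.$$
Hence
$$(1-2/d)\,\mathrm{FB}\le\Gamma'\le\mathrm{FB}.\tag{7}$$
A seller who prices each good of cost $C_I$ at $V_I$ earns $W$ on $E$ and never loses money. This proves the claim about linear prices.

**Bounding an admissible mechanism.** Define
$$\mathcal L=(v-c)\cdot x+2(p_B-p_S)=3(v-c)\cdot x-2U_B-2U_S .$$
By budget balance, the gains from trade are at most $\mathbb E\mathcal L$. By individual rationality, $\mathcal L\le3W$. So (7) gives $\mathbb E[\mathcal L\mathbf 1_{E^c}]\le6\,\mathrm{FB}/d$.

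Condition on $E$, $j$ and $I$. For each $\alpha\in[-2,-1]$, the vector $(\alpha R_i)_{i\ne j}$ has the law of the inactive values conditioned on an event of probability $q$. The conditional law of the profile is therefore a mixture that gives weight $q$ to the law of $P(V_I,C_I,\alpha,0)$ with $\alpha\sim\beta$. On the rest of the mixture we use $\mathcal L\le3W$. Thus
$$\mathbb E[\mathcal L\mathbf 1_E]\le\Gamma'\Big(q\sum_I\pi_I\ell_I+\frac3d\Big),\qquad\ell_I=\frac{\mathbb E\,\mathcal L\big(P(V_I,C_I,\alpha,0)\big)}{V_I-C_I},\tag{8}$$
where $j$ is uniform and $\alpha\sim\beta$ in the last expectation.

Fix the interval $I=[C,V]$ built from $s\in S_n$, and write $r=r_n$. Then $V-C=r/2$. At the profiles defining $\ell_I$, all rivals have negative surplus, so
$$\mathbb E[(v-c)\cdot x]\le(V-C)f(V,C).$$
The buyer could report $C+r/8$ for good $j$, and that lower type has nonnegative utility. Similarly, the seller could report $V-r/8$. Hence
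$$\mathbb E\,U_B\ge\tfrac34(V-C)f(C+r/8,C),\qquad\mathbb E\,U_S\ge\tfrac34(V-C)f(V,V-r/8).$$
Combining the three bounds,
$$\ell_I\le\tfrac32\big[f(V,C)-f(C+r/8,C)\big]+\tfrac32\big[f(V,C)-f(V,V-r/8)\big].$$

Put $z_1=s+\frac{21}{16}r$ and $z_2=s+\frac{27}{16}r$. The two subtracted terms equal $\tilde f(z_1,r/16)$ and $\tilde f(z_2,r/16)$. Monotonicity gives $f(V,C)\le\tilde f(z_i,7r/16)$ for $i=1,2$. The $i$th bracket is therefore at most $\mu_{z_i}([r/16,7r/16])$. This is $O(m_n(z_i))$, since $k$ is bounded below on $[1/16,7/16]$. By Lemma 2,
$$\sum_I\pi_I\ell_I\le\frac{O(1)}d\sum_{n=1}^d\big[A_n(21/16)+A_n(27/16)\big]=O(1/d).$$
With (7) and (8), this gives $\mathbb E\mathcal L\le O(\mathrm{FB}/d)$ and proves Theorem 1.

This bound on $\mathbb E\mathcal L$ did not use budget balance, and $\mathcal L\le3W$ everywhere. It therefore survives mixing each marginal with a sufficiently small uniform component, which gives the priors full support. ∎

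## B Omitted Proofs in Section 5

### B.1 Proof of Theorem 2

We combine the quantile shift of [10] with random scaling of prices, as in [8]. Let $w=v-c$.

Suppose the proposer demands margins $\theta m$, where $m\ge0$ depends only on the proposer's type. That is, the seller posts $c+\theta m$, or the buyer posts $v-\theta m$. The responder picks a bundle $x_\theta$ and obtains $h(w-\theta m)$. This function of $\theta$ is convex with subgradient $-m\cdot x_\theta$, and the proposer earns $\theta\,m\cdot x_\theta$. Integrating the proposer's earnings against $d\theta/\theta$ gives
$$\mathbb E\big[h(w-\theta_0m)-h(w-\theta_1m)\big]\le\ln(\theta_1/\theta_0)\,\Pi,\tag{9}$$
where $\Pi$ is $\Pi_S$ or $\Pi_B$ as appropriate.

Put $\epsilon=1/(6d)$, $T_j(z)=\Pr[v_j>z]$ and $\bar T_j(z)=\Pr[v_j\ge z]$. The seller's margin is $m_j=\mathbb E[w_j^+\mid c_j]/T_j(c_j)$, with $0/0=0$. The buyer's margin is $m'_j=v_j-z_j$, where
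$$z_j=\sup\big(\{0\}\cup\{z\in[0,v_j]:\bar T_j(v_j)\le\epsilon T_j(z)\}\big).$$
For $\theta\le1$, his prices $v-\theta m'$ are nonnegative.

Since $\Pr[\bar T_j(v_j)\le u]\le u$, we have $\Pr[z_j>z]\le\epsilon T_j(z)$ for $z\ge0$. By independence of $v$ and $c$,
$$\mathbb E(z_j-c_j)^+=\int_0^\infty\Pr[z_j>z]\Pr[c_j\le z]\,dz\le\epsilon\,\mathbb Ew_j^+.\tag{10}$$

Let $J=\{j:w_j>m_j/\epsilon\}$, and let $w_J$ be $w$ with all other coordinates set to $0$. For $j\in J$, Markov's inequality gives $\bar T_j(v_j)\le m_jT_j(c_j)/w_j\le\epsilon T_j(c_j)$. Hence $z_j\ge c_j$, that is, $m'_j\le w_j$. Because $X\subseteq[0,1]^d$ is downward closed,
$$\begin{aligned}
h(w-\epsilon m)&\ge W-\epsilon\textstyle\sum_jm_j\mathbf 1[w_j>0],& h(w-m/\epsilon)&\le h(w_J),\\
h(w-\epsilon m')&\ge h(w_J)-\epsilon\textstyle\sum_jw_j^+,& h(w-m')&\le\textstyle\sum_j(z_j-c_j)^+.
\end{aligned}$$
By the definition of $m$ and by (10), each of the three error terms has expectation at most $\epsilon\sum_j\mathbb Ew_j^+$. This is at most $\mathrm{FB}/6$, since $w_j^+\le W$.

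Apply (9) to the seller on $[\epsilon,1/\epsilon]$ and to the buyer on $[\epsilon,1]$, and add. The terms $h(w_J)$ cancel, leaving $(2\Pi_S+\Pi_B)\ln6d\ge\mathrm{FB}/2$. The second claim follows because the gains from trade are at least the proposer's utility. ∎

### B.2 Proof of Theorem 3

Let $L=\lfloor2^{-15}\log_2d\rfloor$. We may assume $L\ge2$, since the claim is trivial for bounded $d$.

**Labels.** Put $Z=L4^L$ and $\Lambda=\{1,\dots,Z\}\times\{0,\dots,L\}$, so that $|\Lambda|\le2^{4L}$. Let $g_\ell=(4^\ell,\ell)$ for $1\le\ell\le L$. Call $(s,t)\in\Lambda^2$ an *edge* if $s-t=g_\ell$ for some $\ell$. Call it *stray* if $s_1>t_1$ and it is not an edge. Each $t$ with $t_1\le Z-4^L$ is the second label of $L-t_2$ edges, so there are at least $L|\Lambda|/4$ edges.

**Lemma 3.** *Let $D=2^{14}L$. There are subsets $P_s,Q_t$ of a set of size $2D$ such that $|P_s\cup Q_t|\ge103D/64$ for edges and $|P_s\cup Q_t|\le101D/64$ for stray pairs.*

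*Proof.* The sums $\sum_\ell\epsilon_\ell g_\ell$ with $\epsilon_\ell\in\{-1,0,1\}$ are distinct. So the classical Riesz product $\prod_\ell(1+\cos(g_\ell\cdot\theta))$ is a probability density on the torus. Its Fourier coefficient at such a sum is $2^{-\sum|\epsilon_\ell|}$, and all other coefficients are $0$.

Draw $\theta$ from this density and a uniform angle $\varphi$. Given these, draw independent signs $\sigma(s)$ with means $\cos(s\cdot\theta+\varphi)$. For $s\ne t$,
$$\mathbb E\,\sigma(s)\sigma(t)=\tfrac12\,\mathbb E\cos\big((s-t)\cdot\theta\big).$$
The two signs therefore agree with probability $5/8$ on edges, and with probability at most $9/16$ on stray pairs.

Take independent copies $\sigma_1,\dots,\sigma_D$. Set $P_s=\{(i,\sigma_i(s)):i\le D\}$ and $Q_t=\{(i,-\sigma_i(t)):i\le D\}$. Then $|P_s\cup Q_t|$ is $D$ plus the number of agreements. By Hoeffding's inequality, each required bound fails with probability at most $e^{-2D/64^2}=e^{-8L}$. There are at most $2^{8L}$ pairs, so some outcome satisfies all the bounds. ∎

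**Goods and types.** Consider binary strings indexed by the ground set of Lemma 3. Take a maximal family of strings in which no two agree on all of $P_s\cup Q_t$ for any edge $(s,t)$. These strings are the goods. By maximality, their number $n$ satisfies
$$2^{103D/64}/|\Lambda|^2\le n\le2^{2D}\le d.$$
Add $d-n$ dummy goods, which will match no type. We specify unnormalized weights for the types, since normalization does not affect the ratio.

- A buyer type is a label $s$ together with the restriction of some good to $P_s$. He *matches* the goods with that restriction. His value is $2Z+s_1$ for them and $0$ for the others. His weight is $4^{-s_2}$, doubled if $s_2=L$.
- A seller type is a label $t$ together with the restriction of some good to $Q_t$. Her cost is $2Z+t_1$ for the goods she matches and $4Z$ for the others. Her weight is $4^{t_2}$, doubled if $t_2=0$.

A good matched by both parties has surplus $s_1-t_1$. Every other good has surplus in $[-4Z,-Z]$.

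Over each edge, exactly $n$ pairs of types share a good, and each such pair shares exactly one. Its weight times its surplus lies in $[1,4]$. Hence
$$\mathrm{FB}\ge nL|\Lambda|/4.\tag{11}$$
Over a stray pair of labels, at most $2^{101D/64}$ pairs of types share a good. The total weighted surplus $\nu$ of stray pairs therefore satisfies
$$\nu\le|\Lambda|^2\,2^{101D/64}\,4^{L+1}Z\le n\,|\Lambda|^4\,4^{L+1}Z\,2^{-512L}\le n.$$

**Chains.** Call a proposing seller *interior* if $t_1\le Z-4^L$, and set $k=L-t_2$ for her. Call a proposing buyer interior if $s_1>4^L$, and set $k=s_2$ for him. On either side there are $|\Lambda|/L$ non-interior labels. Their edges carry weighted surplus at most $4n|\Lambda|$.

Fix an interior proposer with $k\ge1$ and a good $y$ that the proposer matches. For $i=1,\dots,k$, exactly one responder type matches $y$ and has label $t+g_i$ (if the seller proposes) or $s-g_i$ (if the buyer proposes). These $k$ types form a *chain*. As $y$ varies, the chains partition the responders who share a good with the proposer over an edge.

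The pair weights along a chain are $\gamma4^{-i}$ for $i<k$ and $2\gamma4^{-k}$ for $i=k$, where $\gamma\in\{1,2\}$ depends on the proposer. Let $w^i$ be the surplus vector of the $i$th pair. It equals $4^i$ at $y$ and lies in $[-4Z,-Z]$ elsewhere. So $w^{i+1}\ge4w^i$ coordinatewise.

Consider any menu. Suppose member $i$ picks bundle $x^i$ and gets utility $U_i\ge0$. Put $\xi_i=4^{-i}w^i\cdot x^i\le1$. The proposer earns $4^i\xi_i-U_i$ from this member. A later member $l>i$ could pick the same entry, so
$$U_l\ge U_i+(4^l-4^i)\xi_i.\tag{12}$$
With $l=i+1$, this gives $\xi_i-4^{-i}U_i\le\frac43(4^{-i-1}U_{i+1}-4^{-i}U_i)$. Write the proposer's weighted earnings from the chain as $\gamma(2-\Delta)$. Telescoping yields
$$2-\Delta\le\tfrac43\,4^{-k}U_k+2(1-4^{-k}U_k),\qquad\text{so}\qquad\Delta\ge\tfrac23\,4^{-k}U_k\ge0.$$
With $l=k$, (12) gives $\xi_i\le\frac43\,4^{-k}U_k\le2\Delta$ for $i<k$. The weighted gains from trade of the chain are thus at most $\gamma(2+2L\Delta)$.

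**Optimal offers.** The linear price $c+4^k\mathbf 1$ for the seller, or $(v-4^k\mathbf 1)^+$ for the buyer, earns $2\gamma$ from every chain and never loses money. An optimal menu earns at least as much. From responders outside the chains, it earns at most the weighted surplus of the proposer's stray pairs. Summing over interior proposers gives $\sum_{\text{chains}}\gamma\Delta\le\nu$.

There are at most $n|\Lambda|$ chains. Adding the contributions of non-interior proposers, chains and stray pairs, the gains from trade are at most
$$4n|\Lambda|+\big(4n|\Lambda|+2L\nu\big)+\nu\le9n|\Lambda|.$$
By (11), this is at most $36\,\mathrm{FB}/L=O(\mathrm{FB}/\log d)$. Dividing all values and costs by $4Z$ places them in $[0,1]$. ∎
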